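\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Stable solutions of Hardy--H\'enon type equations up to dimension $10+4\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and main results}

The Hardy--H\'enon equation
\begin{equation}\label{HH}
-\Delta u=|x|^\alpha\phi(u),\qquad \alpha>-2,
\end{equation}
is the basic model of a reaction whose strength depends on the position. For $\phi(u)=e^u$ and for powers, the behavior of its stable solutions changes in dimension $10+4\alpha$, see \cite{cf,ddg,wy}. The same threshold governs radial solutions for general $\phi$, see \cite{mv}. To our knowledge, it has remained open whether it persists when both the solution and the nonlinearity are arbitrary. For $\alpha>0$ the question extends beyond dimension $9$, where the interior H\"older estimate of \cite{cfrs} is false.

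\medskip

We answer this question for all nonnegative nonlinearities, both for the Liouville property and for regularity at the origin. The weight need not be radial or homogeneous, and the variables need not be separated. Let $n\ge3$ and $\alpha>-2$, and consider
\begin{equation}\label{eq}
-\Delta u=f(x,u),
\end{equation}
where $f$ is of class $C^1$ for $x\ne0$ and satisfies the one-sided condition
\begin{equation}\label{H1}
f\ge0,\qquad x\cdot\nabla_xf\ge\alpha f.
\end{equation}
Some of our results also use
\begin{equation}\label{H2}
|x|\,|\nabla_xf|\le\Lambda f\qquad\text{for some }\Lambda>0.
\end{equation}
Both conditions hold for \eqref{HH} as soon as $\phi\in C^1(\R)$ is nonnegative.

A solution in an open set $\Omega\ni0$ is a function $u\in C^2(\Omega\setminus\{0\})\cap H^1_{loc}(\Omega)$ satisfying \eqref{eq} away from the origin. Since a point has zero capacity, $u$ is superharmonic in $\Omega$. It is stable if
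\begin{equation}\label{stab}
\int f_u(x,u)\varphi^2\le\int|\nabla\varphi|^2\qquad\text{for all }\varphi\in C^1_c(\Omega\setminus\{0\}).
\end{equation}
By density, \eqref{stab} extends to Lipschitz functions with compact support in $\Omega\setminus\{0\}$.

\begin{theorem}\label{th1}
Assume \eqref{H1} and $n\le10+4\alpha$. Then every bounded stable solution of \eqref{eq} in $\R^n$ is constant.
\end{theorem}

Under \eqref{H2}, a lower bound is enough, and we obtain the exact obstruction in the remaining dimensions.

\begin{theorem}\label{th2}
Assume \eqref{H1} and \eqref{H2}. Let $u$ be a nonconstant stable solution of \eqref{eq} in $\R^n$ which is bounded below. Then $n>10+4\alpha$, and there is $c>0$ such that for all large $R$,
\[
\fint_{\partial B_R}u-\inf_{\R^n}u\ge cR^{-\beta},\qquad
\beta=\frac{n-4-\alpha-\sqrt{(2+\alpha)(2n-2+\alpha)}}2 .
\]
\end{theorem}

Below the threshold, the lower bound can be relaxed.

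\begin{theorem}\label{th3}
Assume \eqref{H1}, \eqref{H2} and $n<10+4\alpha$. There is $\sigma=\sigma(n,\alpha,\Lambda)>0$ such that every stable solution of \eqref{eq} in $\R^n$ with $u\ge-C(1+|x|)^\sigma$ is constant.
\end{theorem}

\begin{remark}\label{rem1}\hfill
\begin{itemize}
\item The dimension in Theorems \ref{th1} and \ref{th2} and the exponent $\beta$ are optimal, already for \eqref{HH} with $\phi$ convex. Let $n>10+4\alpha$ and set
\[
\kappa=2+\alpha,\qquad m=\frac{n-2}\kappa,\qquad b=\frac\beta\kappa=\frac{m-1-\sqrt{1+2m}}2>0.
\]
Then $u=(1+|x|^\kappa)^{-b}$ solves \eqref{HH} with
\[
\phi(t)=\kappa^2b\big[(m-b)t_+^{1+1/b}+(b+1)t_+^{1+2/b}\big].
\]
We have $m-b\ge b+2$ and $(b+1)(m-b)=m^2/4$. Hence, with $y=|x|^\kappa/(1+|x|^\kappa)$,
\[
|x|^{2+\alpha}\phi'(u)=\kappa^2(b+1)\,y\,[m-b+(b+2)(1-y)]\le\frac{(n-2)^2}4,
\]
and $u$ is stable by Hardy's inequality. Examples of this form go back to \cite{v1} when $\alpha=0$.

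\item Theorem \ref{th3} is optimal in the dimension. The function $u=-\kappa\ln|x|$ solves \eqref{HH} with $\phi(u)=\kappa(n-2)e^u$, and it is stable when $n\ge10+4\alpha$.

\item For autonomous equations, the Liouville theorem up to dimension $10$ is due to Dupaigne and Farina \cite{df}. Growth and decay rates in dimensions $n\ge10$ were obtained in \cite{v1} for radial solutions and in \cite{pzz} in general.

\item Theorem \ref{th1} applies to $f=|x|^\alpha h(x)\phi(u)$ for any $C^1$ function $h\ge0$ that is nondecreasing along rays. Such an $h$ may vanish on open sets or grow arbitrarily fast.

\item The sign of $f$ cannot be dropped, as the one-dimensional Allen--Cahn layer shows for $\alpha=0$.
\end{itemize}
\end{remark}

The proof of Theorem \ref{th1} makes no use of translations, so it also covers the Baouendi--Grushin operator. For $z=(x,y)\in\R^k\times\R^l$, $k\ge1$, and $\gamma\ge0$, set
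\[
\Delta_\gamma=\Delta_x+|x|^{2\gamma}\Delta_y,\qquad Z=x\cdot\nabla_x+(1+\gamma)\,y\cdot\nabla_y,\qquad Q=k+(1+\gamma)l.
\]
Solutions and stability are defined as above, with $\nabla_\gamma=(\nabla_x,|x|^\gamma\nabla_y)$ in place of $\nabla$.

\begin{theorem}\label{th4}
Assume that $f(z,u)\ge0$, $Zf\ge\alpha f$ and $2<Q\le10+4\alpha$. Then every bounded stable solution of $-\Delta_\gamma u=f(z,u)$ in $\R^{k+l}$ is constant.
\end{theorem}

Here $Z$ acts on the variable $z$ only. The earlier results that we know for this operator concern exponentials and powers, see for instance \cite{dn}. We do not know whether the bound on $Q$ is optimal when $\gamma>0$ and $l\ge1$.

\medskip

We turn to regularity. Write $\|u\|_1=\|u\|_{L^1(B_1)}$.

\begin{theorem}\label{th5}
Assume \eqref{H1} and \eqref{H2} in $B_1$, and $n<10+4\alpha$. There are positive constants $\delta,\varepsilon,C_0,C$, depending only on $n,\alpha,\Lambda$, such that every stable solution $u\in H^1(B_1)$ of \eqref{eq} has the following properties.
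\begin{itemize}
\item[i)] There is a number $u_0$ with $|u_0|\le C_0\|u\|_1$ such that
\[
\fint_{B_r}|u-u_0|\le Cr^\delta\|u\|_1\qquad\text{for }0<r\le1.
\]
\item[ii)] If $n\le9$, then $\|u\|_{C^\delta(\overline{B_{1/2}})}\le C\|u\|_1$.
\item[iii)] In every dimension $n<10+4\alpha$, set
\[
K=\max\big\{f(x,t):|x|=\tfrac12,\ |t|\le C_0\|u\|_1+2\big\},\qquad E(r)=r^\delta\|u\|_1+Kr^{2+\alpha}.
\]
Then $|u(x)-u_0|\le CE(|x|)$ whenever $0<|x|\le\frac13$ and $E(|x|)\le\varepsilon$.
\end{itemize}
\end{theorem}

Theorem \ref{th3} is a direct consequence, by the blow-down argument used in \cite{df}.

\medskip

\noindent{\bf Proof of Theorem \ref{th3}.}
Take $\sigma=\delta/2$. Since $u$ is superharmonic, for $R\ge1$ we have
\[
\fint_{B_R}|u|=\fint_{B_R}u+2\fint_{B_R}u^-\le\fint_{B_1}u+CR^\sigma.
\]
Conditions \eqref{H1} and \eqref{H2} are invariant under dilations, and $u_0$ is the limit of the averages of $u$ at the origin. Applying i) to $u(R\,\cdot)$ gives, for each fixed $r$ and all large $R$,
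\[
\fint_{B_r}|u-u_0|\le C(r/R)^\delta R^\sigma .
\]
The right-hand side tends to $0$ as $R\to+\infty$. \hfill$\square$

\begin{remark}\hfill
\begin{itemize}
\item The logarithmic solution in Remark \ref{rem1} shows that Theorem \ref{th5} fails for $n\ge10+4\alpha$.

\item Let $\Omega\ni0$ be a smooth bounded domain and let $\phi$ be positive, nondecreasing and superlinear. Then the extremal solution of
\[
-\Delta u=\lambda|x|^\alpha\phi(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
is bounded near the origin whenever $n<10+4\alpha$. Indeed, the minimal solutions $u_\lambda$ are stable. Testing their equation with the first eigenfunction for the weight $|x|^\alpha$, and then with the torsion function, bounds them in $L^1(\Omega)$. So iii) applies uniformly in $\lambda$.

\item Part ii) is due to Cabr\'e, Figalli, Ros-Oton and Serra \cite{cfrs} in the autonomous case. Erneta \cite{e} extended it to uniformly elliptic operators with Lipschitz coefficients. This covers \eqref{HH} away from the origin, but not at the origin.

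\item In iii), unlike in i) and ii), the estimate depends on the size of $f$. For autonomous convex nonlinearities, $\varepsilon$-regularity theorems were proved by Figalli and Franceschini \cite{ff}. No convexity is needed here.
\end{itemize}
\end{remark}

Our starting point is the test function $(x\cdot\nabla u)\eta$ of \cite{cfrs}, whose radial version appears in \cite{cc}. We keep only the negative part of $x\cdot\nabla u$, which is why the inequality \eqref{H1} suffices. The piecewise power cut-off functions follow \cite{v2,df}.

\section{Entire solutions}

We work with $\Delta_\gamma$ and $Q>2$. The Laplacian is the case $l=0$, $\gamma=0$, $Q=n$. Let $\kappa=2+\alpha>0$, let $A=\mathrm{diag}(I_k,|x|^{2\gamma}I_l)$, and set
\[
\rho=\big(|x|^{2+2\gamma}+(1+\gamma)^2|y|^2\big)^{\frac1{2+2\gamma}},\qquad\psi=\frac{|x|^{2\gamma}}{\rho^{2\gamma}}\le1.
\]
The field $Z$ generates the dilations $\delta_s(x,y)=(sx,s^{1+\gamma}y)$. Direct computation gives
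\begin{equation}\label{gauge}
\operatorname{div}Z=Q,\qquad Z\rho=\rho,\qquad Z\psi=0,\qquad A\nabla\rho=\frac\psi\rho\,Z.
\end{equation}
In particular $|\nabla_\gamma\rho|^2=\psi$. We split the energy density as
\[
|\nabla_\gamma u|^2=P+T,\qquad P=\frac{\psi\,(Zu)^2}{\rho^2}.
\]
By \eqref{gauge} and the Cauchy--Schwarz inequality, $T\ge0$. For the Laplacian, $P=(\partial_ru)^2$. Finally, we write
\[
B_R=\{\rho<R\},\qquad D(R)=R^{2-Q}\int_{B_{2R}\setminus B_R}|\nabla_\gamma u|^2,
\]
\[
p(a,b)=b^2-(Q-2-\kappa)ab+\tfrac14(Q-2)(Q-2-4\kappa)a^2.
\]

\begin{lemma}\label{lem1}
Assume $f\ge0$ and $Zf\ge\alpha f$, and let $u$ be a stable solution in $B_{R_0}$, where $R_0\le+\infty$. Let $\zeta$ be a Lipschitz function with compact support in $(-\infty,\ln R_0)$. Then, with $\zeta$ and $\zeta'$ evaluated at $\ln\rho$,
\begin{equation}\label{key}
\int\rho^{2-Q}\big[\kappa\,\zeta\zeta'\,T-p(\zeta,\zeta')\,P\big]\le0.
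\end{equation}
\end{lemma}

\noindent{\bf Proof.}
The function $u_s=u\circ\delta_s$ solves $-\Delta_\gamma u_s=s^2f(\delta_sz,u_s)$. Differentiating the weak formulation at $s=1$, we find that the $C^1$ function $c=Zu$ is a weak solution of
\[
-\Delta_\gamma c=f_u\,c+Zf+2f
\]
away from the origin. Let $w=\max(-c,0)$ and $\eta=\rho^{(2-Q)/2}\zeta(\ln\rho)$. Testing with $w\eta^2$ gives
\[
\int\nabla_\gamma w\cdot\nabla_\gamma(w\eta^2)=\int f_uw^2\eta^2-\int(Zf+2f)\,w\eta^2.
\]
Stability, applied to $w\eta$, gives
\[
\int f_uw^2\eta^2\le\int\nabla_\gamma w\cdot\nabla_\gamma(w\eta^2)+\int w^2|\nabla_\gamma\eta|^2.
\]
Hence $\int(Zf+2f)w\eta^2\le\int c^2|\nabla_\gamma\eta|^2$. Our assumptions on $f$ imply
\[
(Zf+2f)\,w\ge\kappa fw\ge-\kappa fc=\kappa\,c\,\Delta_\gamma u.
\]
Therefore
\begin{equation}\label{half}
\kappa\int c\,\Delta_\gamma u\;\eta^2\le\int c^2|\nabla_\gamma\eta|^2
=\int\rho^{2-Q}\Big(\zeta'-\frac{Q-2}2\zeta\Big)^2P.
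\end{equation}

It remains to compute the left-hand side. Differentiating the identity $|\nabla_\gamma u_s|^2=s^2|\nabla_\gamma u|^2\circ\delta_s$ yields
\[
\nabla_\gamma u\cdot\nabla_\gamma c=|\nabla_\gamma u|^2+\tfrac12Z|\nabla_\gamma u|^2.
\]
By \eqref{gauge}, we also have $c\,\nabla_\gamma u\cdot\nabla_\gamma\eta^2=P\,Z\eta^2$. Moreover,
\[
Z\eta^2=\rho^{2-Q}\big((2-Q)\zeta^2+2\zeta\zeta'\big).
\]
Integrating by parts,
\begin{align*}
\int c\,\Delta_\gamma u\;\eta^2
&=\int\tfrac12|\nabla_\gamma u|^2\big((Q-2)\eta^2+Z\eta^2\big)-\int P\,Z\eta^2\\
&=\int\rho^{2-Q}\big[\zeta\zeta'\,T+\big((Q-2)\zeta^2-\zeta\zeta'\big)P\big].
\end{align*}
Inserting this in \eqref{half} gives \eqref{key}. \hfill$\square$

\medskip

The smaller root of the polynomial $p(1,\cdot)$ is
\[
\beta=\tfrac12\Big(Q-2-\kappa-\sqrt{\kappa^2+2\kappa(Q-2)}\Big).
\]
For $Q=n$ this is the exponent in Theorem \ref{th2}. It is positive exactly when $p(1,0)>0$, that is, when $Q>10+4\alpha$. Thus $\beta^+=\max(\beta,0)$ always satisfies $p(1,\beta^+)\le0$.

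\begin{lemma}\label{lem2}
Under the assumptions of Lemma \ref{lem1}, for $0<r\le R<R_0/2$ we have
\begin{equation}\label{growth}
r^{2-Q}\int_{B_r}|\nabla_\gamma u|^2\le C\,(R/r)^{2\beta^+}D(R).
\end{equation}
If $Q<10+4\alpha$, then also
\begin{equation}\label{radial}
\int_{B_R}\rho^{2-Q}P\le C\,D(R).
\end{equation}
The constant $C$ depends only on $Q$ and $\alpha$.
\end{lemma}

\noindent{\bf Proof.}
Let $\beta_0=(Q-2)/2$, so that $p(1,\beta_0)=-\kappa\beta_0$. We choose
\[
\zeta(\ln\rho)=
\begin{cases}
(\rho/r)^{\beta_0}&\text{if }\rho\le r,\\
(\rho/r)^{\beta^+}&\text{if }r\le\rho\le R,\\
(R/r)^{\beta^+}\log_2(2R/\rho)&\text{if }R\le\rho\le2R,\\
0&\text{if }\rho\ge2R.
\end{cases}
\]
This function is admissible in \eqref{key}. Indeed, cutting it off between $\rho=s$ and $\rho=2s$ produces an error of at most $Cr^{2-Q}\int_{B_{2s}}|\nabla_\gamma u|^2$, which tends to $0$ with $s$.

In $B_r$, the integrand of \eqref{key} equals $\kappa\beta_0r^{2-Q}|\nabla_\gamma u|^2$. In $B_R\setminus B_r$, it equals
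\[
\rho^{2-Q}\zeta^2\big[\kappa\beta^+T-p(1,\beta^+)P\big]\ge0.
\]
The integral over $B_{2R}\setminus B_R$ is at most $C(R/r)^{2\beta^+}D(R)$ in absolute value. This proves \eqref{growth}.

If $Q<10+4\alpha$, then $\beta^+=0$ and $p(1,0)<0$. Keeping the contribution of $B_R\setminus B_r$ and letting $r\to0$ proves \eqref{radial}. \hfill$\square$

\medskip

\noindent{\bf Proof of Theorems \ref{th1} and \ref{th4}.}
Here $\beta^+=0$. By \eqref{growth}, it is enough to show that $D(R)\to0$ as $R\to+\infty$.

Let $M=\sup u$ and $R>2$. Take a smooth function $\chi\ge0$, equal to $1$ on $[\ln2,\ln R]$ and supported in $[0,\ln2R]$, whose first two derivatives are bounded independently of $R$. By \eqref{gauge}, the function $\Phi=\rho^{2-Q}\chi(\ln\rho)$ satisfies
\[
\Delta_\gamma\Phi=\psi\rho^{-Q}\big(\chi''-(Q-2)\chi'\big).
\]
So $\int|\Delta_\gamma\Phi|$ is bounded independently of $R$. Multiplying $-\Delta_\gamma u\ge0$ by $(M-u)\Phi$, we obtain
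\[
\int|\nabla_\gamma u|^2\Phi\le\frac12\int(M-u)^2\Delta_\gamma\Phi\le C(\operatorname{osc}u)^2.
\]
Hence $\rho^{2-Q}|\nabla_\gamma u|^2$ is integrable outside $B_2$, and $D(R)\to0$. \hfill$\square$

\medskip

From now on we consider only the Laplacian. For unbounded solutions we need the following version of \cite[Proposition 2.5]{cfrs}; see also \cite{e}. Its proof relies on the inequality of Sternberg and Zumbrun \cite{sz}.

\begin{lemma}\label{lem3}
Let $v\in C^2(B_1)$ be a stable solution of $-\Delta v=F(x,v)$ in $B_1$, where $F\in C^1$ satisfies $F\ge0$ and $|\nabla_xF|\le\Lambda F$. Then
\[
\|\nabla v\|_{L^2(B_{1/2})}\le C(n,\Lambda)\,\|v\|_{L^1(B_1)}.
\]
\end{lemma}

\noindent{\bf Proof.}
Set $g=|\nabla v|$. Where $g>0$, let $\nu=\nabla v/g$ and $\mathcal A^2=|D^2v|^2-|\nabla g|^2$. Almost everywhere on $\{g=0\}$ we have $D^2v=0$, and there we set $\mathcal A=0$. In an orthonormal frame containing $\nu$, the quantity $\mathcal A$ controls every entry of $D^2v$ except $v_{\nu\nu}$. Therefore
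\[
|\Delta v-v_{\nu\nu}|\le\sqrt n\,\mathcal A,\qquad|D^2v|\le C(\mathcal A+|\Delta v|).
\]

Let $\eta\in C^1_c(B_1)$ be nonnegative. Multiply the equation $-\Delta v_i=F_uv_i+F_{x_i}$ by $v_i\eta^2$, sum over $i$, and compare with the stability inequality for $g\eta$. This gives
\[
\int\mathcal A^2\eta^2\le\int g^2|\nabla\eta|^2+\Lambda\int g|\Delta v|\eta^2.
\]
Since $\Delta v\le0$, we have
\[
\operatorname{div}(g\nabla v)=g(\Delta v+v_{\nu\nu})\le-2g|\Delta v|+\sqrt n\,g\mathcal A,
\]
and so
\[
2\int g|\Delta v|\eta^2\le\sqrt n\int g\mathcal A\eta^2+\int g^2|\nabla\eta^2|.
\]
By Young's inequality, both $\int\mathcal A^2\eta^2$ and $\int g|\Delta v|\eta^2$ are at most $C\int g^2(\eta^2+|\nabla\eta|^2)$. The same bound therefore holds for $\int|\nabla(g^2\eta^2)|$.

Let $q=2n/(n-1)$ and $\frac12\le s<s'\le\frac34$. The Sobolev inequality in $W^{1,1}$, followed by interpolation between $L^1$ and $L^q$, gives for some $N=N(n)$
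\[
\|g\|_{L^q(B_s)}\le\frac C{s'-s}\|g\|_{L^2(B_{s'})}
\le\frac12\|g\|_{L^q(B_{s'})}+\frac C{(s'-s)^N}\|g\|_{L^1(B_{3/4})}.
\]
The standard iteration over radii yields $\|g\|_{L^q(B_{1/2})}\le C\|g\|_{L^1(B_{3/4})}$.

Finally, the nonnegative function $-\Delta v$ has mass at most $C\|v\|_{L^1(B_1)}$ in $B_{7/8}$. Writing $v$ in that ball as a Newtonian potential plus a harmonic function, we get $\|g\|_{L^1(B_{3/4})}\le C\|v\|_{L^1(B_1)}$. \hfill$\square$

\medskip

Under \eqref{H2}, Lemma \ref{lem3} applies after rescaling to $u-k$, for any constant $k$, in any ball $B_s(x_0)$ with $s\le|x_0|/2$. Covering $B_{2R}\setminus B_R$ by balls of radius $R/4$ and taking $s=R/2$, we deduce that
\begin{equation}\label{DR}
D(R)^{1/2}\le C\fint_{B_{3R}\setminus B_{R/2}}|u-k|.
\end{equation}

\medskip

\noindent{\bf Proof of Theorem \ref{th2}.}
The function $u-\inf u$ is nonnegative and superharmonic in $\R^n$, so its spherical means $\omega(R)$ are nonincreasing. Their limit is the greatest harmonic minorant of $u-\inf u$, which is a constant and therefore equals $0$.

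Fix $r$ such that $\nabla u\not\equiv0$ in $B_r$. By \eqref{growth}, and \eqref{DR} with $k=\inf u$,
\[
0<\Big(r^{2-n}\int_{B_r}|\nabla u|^2\Big)^{1/2}\le C\,(R/r)^{\beta^+}\omega(R/2)\qquad\text{for all }R\ge r.
\]
Since $\omega(R)\to0$, we must have $\beta^+>0$, that is, $n>10+4\alpha$. The same inequality then gives the lower bound on $\omega$. \hfill$\square$

\section{Solutions near the origin}

We use the following radial Poincar\'e inequality of Cabr\'e, see \cite[Section 3.3]{c}. We write $u_B$ for the average of $u$ over a ball $B$.

\begin{thmA}
If $u\in C^\infty(\overline{B_1})$ is superharmonic, then
\[
\|u-u_{B_1}\|_{L^1(B_1)}\le C(n)\,\|\partial_ru\|_{L^1(B_1)}.
\]
\end{thmA}

By mollification, the inequality also holds for functions that are superharmonic and of class $H^1$ in a neighborhood of $\overline{B_1}$.

\medskip

\noindent{\bf Proof of Theorem \ref{th5}.}

\emph{Proof of i).} Set
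\[
I(R)=\int_{B_R}|x|^{2-n}(\partial_ru)^2.
\]
By \eqref{radial} and \eqref{DR}, $I(1/4)\le C\|u\|_1^2$. Let $R\le1/12$ and $\theta\in(0,1)$. Using \eqref{radial}, \eqref{DR} and Theorem A in $B_{3R}$, we find
\[
I(\theta R)^{1/2}\le I(R)^{1/2}\le CR^{1-n}\int_{B_{3R}}|\partial_ru|.
\]
We apply the Cauchy--Schwarz inequality separately in $B_{\theta R}$ and in $B_{3R}\setminus B_{\theta R}$. This gives
\[
I(\theta R)\le C\theta^{2n-2}I(\theta R)+C\big(I(3R)-I(\theta R)\big).
\]
Fix $\theta$ so small that the first term on the right can be absorbed. Then $I(\theta R)\le\tau I(3R)$ for a constant $\tau<1$. By iteration, $I(R)\le CR^{2\delta}\|u\|_1^2$ for $R\le1/4$ and some $\delta>0$. Another application of Theorem A yields
\[
\fint_{B_R}|u-u_{B_R}|\le CI(R)^{1/2}\le CR^\delta\|u\|_1.
\]
Summing over dyadic radii shows that $u_{B_R}$ has a limit $u_0$ as $R\to0$, and that i) holds.

\medskip

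\emph{Proof of ii).} Let $x_0\in B_{1/2}$ and $R=|x_0|>0$. Fix $\lambda\le1/2$ with $2\lambda\Lambda\le1/8$. The function $u(x_0+\lambda Rx)-u_0$ is a stable solution in $B_1$ of an equation whose nonlinearity $F$ satisfies $|\nabla_xF|\le F/8$. Thus $F$ satisfies \eqref{H1} with $\alpha=-1/8$, and \eqref{H2} with $\Lambda=1/8$.

Since $n\le9<10-\frac12$, part i) applies to this function, with an exponent $\delta'>0$. We decrease $\delta$ so that $\delta\le\delta'$. For $s\le\lambda R$, we obtain
\[
\fint_{B_s(x_0)}|u-u(x_0)|\le C\Big(\frac sR\Big)^{\delta}\fint_{B_{\lambda R}(x_0)}|u-u_0|\le Cs^\delta\|u\|_1,
\]
where the last step uses i) at the origin. For $\lambda R\le s\le1/4$, the ball $B_s(x_0)$ lies in $B_{(1+1/\lambda)s}\cap B_1$, and i) gives
\[
\fint_{B_s(x_0)}|u-u_0|\le Cs^\delta\|u\|_1.
\]
Campanato's characterization of H\"older spaces completes the proof of ii).

\medskip

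\emph{Proof of iii).} As $u$ is superharmonic, we may enlarge $C_0$ so that $u\ge-C_0\|u\|_1$ in $B_{1/2}$. By \eqref{H1}, $|x|^{-\alpha}f(x,t)$ is nondecreasing along rays. Therefore
\begin{equation}\label{low}
f(x,u)\le K(2|x|)^\alpha\qquad\text{in }B_{1/2}\cap\{u\le u_0+2\}.
\end{equation}
Fix $x_0$ with $0<R=|x_0|\le1/3$. For $s\le R/2$, set
\[
k(s)=u_{B_s(x_0)},\qquad a(s)=\fint_{B_s(x_0)}|u-k(s)|,\qquad b(s)=Ks^2R^\alpha.
\]
We claim that there are constants $\theta\in(0,\frac18]$ and $C_1$ such that, whenever $k(s)\le u_0+1$,
\begin{equation}\label{step}
a(\theta s)\le\tfrac14a(s)+C_1\big(a(s)^2+b(s)\big).
\end{equation}

To prove the claim, write $a=a(s)$ and $b=b(s)$, and let
\[
v(x)=u(x_0+sx)-k(s),\qquad\mu=-\Delta v\ge0.
\]
By Lemma \ref{lem3} and Poincar\'e's inequality, $\|v\|_{H^1(B_{1/2})}\le Ca$. By \eqref{low}, $\mu\le Cb$ on $\{v\le1\}$. To estimate $\mu$ on the remaining set, take a cut-off function $\eta\ge0$ supported in $B_{1/2}$ and equal to $1$ in $B_{1/4}$. Then
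\[
\int_{B_{1/4}\cap\{v>1\}}\mu\le\int\mu\min(v^+,1)\,\eta
=\int\nabla v\cdot\nabla\big(\min(v^+,1)\,\eta\big)\le C\|v\|_{H^1(B_{1/2})}^2\le Ca^2.
\]
So the Newtonian potential $w$ of $\mu\mathbf 1_{B_{1/4}}$ satisfies $\|w\|_{L^1(B_{1/4})}\le C(a^2+b)$. The function $H=v-w$ is harmonic in $B_{1/4}$, with $L^1$ norm at most $C(a+a^2+b)$. For $\theta\le1/8$, it follows that
\[
a(\theta s)\le2\fint_{B_\theta}|v-H(0)|\le C\theta(a+a^2+b)+C\theta^{-n}(a^2+b).
\]
Choosing $\theta$ small proves \eqref{step}.

Now let $s_j=\theta^jR/2$ and $E=E(R)$. By i) and the definition of $b$, there is a constant $C_2\ge1$ such that
\[
a(s_0)+|k(s_0)-u_0|\le C_2E,\qquad4C_1b(s_j)\le C_2E\,(3/4)^j.
\]
Put $C_3=C_2(1+4\theta^{-n})$, and choose $\varepsilon$ with $4C_1C_2\varepsilon\le1$ and $C_3\varepsilon\le1$. Assume that $E\le\varepsilon$. We show by induction that
\begin{equation}\label{ind}
a(s_j)\le C_2E\,(3/4)^j\qquad\text{for all }j\ge0.
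\end{equation}
Suppose that this holds up to the index $j$. Since $|k(s_{i+1})-k(s_i)|\le\theta^{-n}a(s_i)$, we have
\[
|k(s_j)-u_0|\le C_3E\le1.
\]
So \eqref{step} applies at $s_j$. As $C_1a(s_j)\le1/4$, it gives
\[
a(s_{j+1})\le\tfrac12a(s_j)+C_1b(s_j)\le C_2E\,(3/4)^{j+1}.
\]
This proves \eqref{ind}. In particular, $|k(s_j)-u_0|\le C_3E$ for every $j$. Letting $j\to+\infty$, we conclude that $|u(x_0)-u_0|\le C_3E$. \hfill$\square$

\end{document}
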